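\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\arccot}{arccot}
\begin{document}

\title{The $\delta$ potential and the optimal Bargmann bound\\
for the Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bound states of the Dirac equation with an arbitrary integrable central
potential are counted in $2+1$ and higher dimensions. Let $a_j(E,r)$ be the
least strength for which an attractive $\delta$ shell of radius $r$ binds at
energy $E$ in the partial wave $j$. It is shown that an attractive potential $V$
has at most $\int|V(r)|\,dr/a_j(E,r)$ levels up to $E$ in that partial wave. The
weight is optimal at every radius, and only the $\delta$ potential gives
equality. The result holds throughout the gap, except that $E\ge0$ is assumed
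for $j=-1/2$ and $j=-1$, where it fails near $E=-M$. At threshold it gives the
optimal relativistic form of Bargmann's inequality. It also gives the lowest
level that a potential with prescribed $\int|V|\,dr$ can produce.
\end{abstract}

\section{Introduction}

In non-relativistic quantum mechanics the $\delta$ shell controls all other
central potentials. By Bargmann's inequality \cite{Ba}, the number of bound
states of mass $M$ and angular momentum $\ell$ in an attractive potential in
three dimensions obeys
\begin{equation}\label{barg}
n_\ell\le\frac{2M}{2\ell+1}\int_0^\infty r|V(r)|\,dr .
\end{equation}
The weight is the reciprocal of the strength at which a shell of radius $r$
begins to bind, so it cannot be lowered anywhere. Schwinger \cite{Sc} derived
(\ref{barg}), and its version at lower energies, from the trace of a positive
kernel. For the Dirac equation this kernel is neither positive nor of trace
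class, and (\ref{barg}) is false.

The Dirac equation with one shell is well understood. The sphere was studied in
\cite{DES,AMV,MP}. For the circle, Dong and Ma \cite{DM} expressed the matching
condition as an $SO(2)$ rotation and obtained a transcendental equation for the
energy. The same rule arises on the line as the limit of narrow wells \cite{Se}.
Smooth closed curves were treated in \cite{BHOP}, and the critical circle
recently in \cite{BCF}. For general potentials there are sufficient conditions
for binding \cite{CNPS}, Hardy inequalities that admit radial measures
\cite{DDEV}, and counting bounds for the spinless Salpeter equation \cite{Br}.
Closest to our subject is the work of Dolbeault, Gontier, Pizzichillo and Van Den
Bosch \cite{DGPV}. They bound the lowest level optimally by the
$L^p(\mathbb R^d)$ norm of $V$, $p\ge d$, and prove Lieb--Thirring estimates with
non-optimal constants. On the line they obtain $E\ge M\cos\|V\|_1$, with the
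$\delta$ potential as the limiting case. We know of no counting bound with the
optimal weight for the Dirac equation.

Our purpose is to supply this bound. We show that the eigenvalue equation of
\cite{DM} is the case of equality in an inequality for all integrable central
potentials. For attractive potentials in three dimensions, with $\ell$ the
orbital angular momentum of the upper component, the threshold case reads
\begin{equation}\label{intro}
n_j\le\int_0^\infty\frac{|V(r)|\,dr}{\arctan\frac{2\ell+1}{2Mr}}
\le\frac{2M}{2\ell+1}\int_0^\infty r|V|\,dr+\frac2\pi\int_0^\infty|V|\,dr .
\end{equation}
The proof uses the Pr\"ufer phase, a standard tool for Dirac systems \cite{We}.
The new point is a convexity property of its equation, which takes the place of
the trace.

Section 2 sets up the radial equation and its phase. Section 3 treats the
$\delta$ potential and proves the convexity property. The bound states are
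counted in Section 4, and the lowest one is estimated in Section 5. Some remarks
are collected in Section 6.

\section{Dirac equation in $2+1$ dimensions}

We take $\hbar=c=1$ and $M>0$. After separation of the angle, the radial
functions $\Psi=(F,G)^T$ satisfy \cite{DM}
\begin{equation}\label{rad}
F'=\frac jrF-(E-V+M)G,\qquad G'=-\frac jrG+(E-V-M)F,
\end{equation}
with $j=\pm1/2,\pm3/2,\dots$. The same system occurs in $d\ge2$ space dimensions
with $j=\pm j_0,\pm(j_0+1),\dots$, where $j_0=(d-1)/2$ and $|2j-1|=2\ell+d-2$
\cite{Th}. We therefore let $2j$ be any non-zero integer.

To include shells we write $V\,dr=-d\mu$, where $\mu=\mu_+-\mu_-$ is a finite real
measure on $(0,\infty)$. Thus $\mu_+$ is the attractive part. Let
$m_\pm(r)=\mu_\pm((0,r])$ and $m=m_+-m_-$, let $\mathcal R(\alpha)$ be the rotation
through $\alpha$, and write the free system as $\Psi'=Q\Psi$. We call $\Psi$ a
solution if $\Xi=\mathcal R(-m)\Psi$ is locally absolutely continuous and
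$\Xi'=\mathcal R(-m)Q\mathcal R(m)\Xi$. For integrable $V$ this is (\ref{rad}). At
an atom of mass $a$ it is the rule $\Psi^+=\mathcal R(a)\Psi^-$ of \cite{DM}. Let
$H_j$ be the maximal operator of this system in $L^2((0,\infty),\mathbb C^2)$. The
substitution
\begin{equation}\label{sym}
(F,G,E,j,\mu)\longrightarrow(G,F,-E,-j,-\mu)
\end{equation}
maps solutions to solutions.

It is convenient to use $s=r+m_++m_-$ as the variable, with each atom opened into
an interval on which $r$ is constant. Then $r$ and $m_\pm$ are non-decreasing
Lipschitz functions of $s\in(0,\infty)$, and
$\int f(r)\dot m_\pm\,ds=\int f\,d\mu_\pm$, where the dot means $d/ds$. The system
becomes $\dot\Psi=(\dot rQ+\dot m\mathcal R(\pi/2))\Psi$. For a real solution
$\Psi=\rho(\cos\theta,\sin\theta)^T$ we get
\begin{equation}\label{phase}
\dot\theta=b(r,\theta)\,\dot r+\dot m,\qquad
b(r,\theta)=E-M\cos2\theta-\frac jr\sin2\theta=E-\Omega\cos(2\theta-\gamma),
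\end{equation}
where $\Omega e^{i\gamma}=M+ij/r$, $\Omega>0$ and $|\gamma|<\pi/2$.

Let $|E|<M$ and put
\[
\kappa=\sqrt{M^2-E^2},\qquad x=\kappa r,\qquad y=Mr,\qquad
\nu_1=|j-\tfrac12|,\qquad\nu_2=|j+\tfrac12| .
\]
The regular and the decaying free solutions are
\[
\Psi_0=\sqrt r\begin{pmatrix}\sqrt{M+E}\,I_{\nu_1}(x)\\
-\sqrt{M-E}\,I_{\nu_2}(x)\end{pmatrix},\qquad
\Psi_\infty=\sqrt r\begin{pmatrix}\sqrt{M+E}\,K_{\nu_1}(x)\\
\sqrt{M-E}\,K_{\nu_2}(x)\end{pmatrix}.
\]
Denote their moduli by $\rho_0,\rho_\infty$ and their phases by
$\theta_0\in(-\pi/2,0)$ and $\theta_\infty\in(0,\pi/2)$. The value $\theta_0(0+)$ is
$0$ for $j>0$ and $-\pi/2$ for $j<0$, and
$\theta_\infty(\infty)=\frac12\arccos(E/M)$. We define
\begin{equation}\label{defa}
a=a_j(E,r)=\theta_\infty-\theta_0\in(0,\pi),\qquad
\omega=\theta_0+\theta_\infty-\gamma .
\end{equation}
The function $a$ tends to $\pi/2$ as $r\to0$ and to $\arccos(E/M)$ as $r\to\infty$.
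Hence $\inf_r\sin a>0$. With $P_\nu=I_\nu(x)K_\nu(x)$, set
\[
X=(M+E)rP_{\nu_1},\quad Y=(M-E)rP_{\nu_2},\quad S=X+Y,\quad
w=x(I_{\nu_1}K_{\nu_2}-I_{\nu_2}K_{\nu_1}).
\]
Note that $jw>0$. The Wronskian relation
$x(I_{\nu_1}K_{\nu_2}+I_{\nu_2}K_{\nu_1})=1$ and the addition formulas give
\begin{gather}
\rho_0\rho_\infty\sin a=1,\qquad\cot a=X-Y,\qquad
\rho_0\rho_\infty e^{i(\theta_0+\theta_\infty)}=S+iw,\label{id1}\\
r\Omega\rho_0\rho_\infty\,e^{i\omega}=(yS+jw)+i(yw-jS).\label{id2}
\end{gather}
In particular $\cos\omega>0$. From the free system we also obtain
$(\ln\rho_0/\rho_\infty)'=2\Omega\sin a\cos\omega>0$ and
\begin{equation}\label{der}
\begin{gathered}
X'=\frac{2j}rX-(M+E)w,\qquad Y'=-\frac{2j}rY+(M-E)w,\\
w'=2(M+E)Y-2(M-E)X .
\end{gathered}
\end{equation}

In the basis $e_0=\Psi_0/\rho_0$, $e_\infty=\Psi_\infty/\rho_\infty$, the matrix of
the full system is
$\mathrm{diag}(\dot\rho_0/\rho_0,\dot\rho_\infty/\rho_\infty)+O(|\dot m|)$. The error
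is integrable, and the difference of the diagonal entries has a fixed sign. These
are the hypotheses of Levinson's theorem on asymptotic integration
\cite[Theorem 1.3.1]{Ea}. It gives, at each end of the half-line, two solutions
$\rho_0(e_0+o(1))$ and $\rho_\infty(e_\infty+o(1))$. The first is not square
integrable at infinity. The second is not square integrable at the origin, where
$\rho_\infty$ is of order $r^{-|j|}$. So both ends are in the limit point case,
$H_j$ is self-adjoint, and its eigenvalues are simple. The phase of an
eigenfunction with $|E|<M$ can be normalized so that
\begin{equation}\label{index}
\theta(0+)=\theta_0(0+),\qquad\theta(\infty)=k\pi+\tfrac12\arccos(E/M),
\qquad k\in\mathbb Z .
\end{equation}
We call $k$ the index of the level. The substitution (\ref{sym}) replaces
$\theta$ by $-\pi/2-\theta$, and hence $k$ by $-k-1$.

Finally, let $\Psi,\tilde\Psi$ be solutions regular at the origin, with energies
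$E<\tilde E$ and phases normalized at the origin as in (\ref{index}). Their
Wronskian is
\[
\rho\tilde\rho\sin(\tilde\theta-\theta)
=(\tilde E-E)\int_0^r\rho\tilde\rho\cos(\tilde\theta-\theta)\,dr' .
\]
Thus $\tilde\theta>\theta$ near the origin, and then everywhere by comparison in
(\ref{phase}). By (\ref{index}), a higher level has a strictly larger index. In
the free case this argument shows that $\theta_0$ increases with $E$. Applied from
infinity, it shows that $\theta_\infty$ decreases with $E$. Hence $a_j(E,r)$ is
strictly decreasing in $E$.

\section{Bound states of the $\delta$ potential}

A shell at $r_0$ binds at energy $E$ exactly when it turns $\theta_0(r_0)$ into
$\theta_\infty(r_0)$ modulo $\pi$. The least positive strength that does so is
$a_j(E,r_0)$. By (\ref{id1}),
\begin{equation}\label{ring}
\cot a_j(E,r)=r\left[(M+E)I_{\nu_1}(\kappa r)K_{\nu_1}(\kappa r)
-(M-E)I_{\nu_2}(\kappa r)K_{\nu_2}(\kappa r)\right].
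\end{equation}
This is the matching condition (18) of \cite{DM} in real form. Letting $E\to M$,
we define
\begin{equation}\label{thr}
a_j(M,r)=\arctan\frac{|2j-1|}{2Mr}.
\end{equation}

Call the pair $(j,E)$, $-M<E\le M$, \emph{admissible} unless $j\in\{-1/2,-1\}$
and $E<0$. The rest of this section proves that, for admissible pairs with $E<M$,
the function $b$ lies below its chord between the two free phases:
\begin{equation}\label{chord}
b(r,\theta_0+\sigma a)<(1-\sigma)\,b(r,\theta_0)+\sigma\,b(r,\theta_\infty),
\qquad0<\sigma<1,\quad r>0 .
\end{equation}
In general $b$ is not convex on this interval, whose length can be close to $\pi$.

We begin with a trigonometric reduction. Put $u=(2\sigma-1)a$. The right side of
(\ref{chord}) minus the left side equals
\[
\Omega\left[\cos\omega\,(\cos u-\cos a)
-\sin\omega\left(\sin u-\frac ua\sin a\right)\right].
\]
Let $g=1/a-\cot a>0$. We claim that
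\[
\left|\sin u-\frac ua\sin a\right|\le g\,(\cos u-\cos a),\qquad|u|\le a .
\]
By parity we may take $u\ge0$, and then the expression inside the modulus is
non-negative. The function $f(u)=g(\cos u-\cos a)-\sin u+(u/a)\sin a$ has $f(0)>0$
and $f(a)=f'(a)=0$, so it is not concave on all of $[0,a]$. Its second derivative
$\sin u-g\cos u$ changes sign once in $(0,\pi)$, from negative to positive. On the
convex part, $f$ lies above its tangent at $a$ and is non-negative. On the concave
part it is non-negative because it is so at both ends. This proves the claim.
Hence (\ref{chord}) follows from $\cos\omega>g|\sin\omega|$.

Next we need three facts about Bessel functions. The formula
$P_\nu=\int_0^\infty J_\nu(z)^2z\,dz/(z^2+x^2)$ \cite[6.535]{GR} gives
\[
P_\nu\le P_\nu|_{x=0}=\frac1{2\nu}\quad(\nu>0),\qquad
\left|\frac{d}{dx}(xP_\nu)\right|<P_\nu\quad(\nu\ge0).
\]
Also $|w|=(1-\tau)/(1+\tau)$, where $\tau=I_{\nu+1}K_\nu/(I_\nu K_{\nu+1})$ and
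$\nu=|j|-1/2$. Since $K_\nu<K_{\nu+1}$ and $I_{\nu+1}<xI_\nu/2$, we have
$\tau<x/2\le y/2$. Therefore
\begin{equation}\label{w}
|w|>\frac{2-y}{2+y}.
\end{equation}
The bound on the derivative says that $|rX'|<X$ and $|rY'|<Y$. By (\ref{der}),
$r(X-Y)'=2(jS-yw)$, so $|yw-jS|<S/2$. In view of (\ref{id2}) and $|j|\ge1/2$, it
is now enough to prove
\begin{equation}\label{goal}
S\,(g-2y)\le|w| .
\end{equation}

Suppose first that $a\le\pi/2$. The function $g=\sum_{n\ge1}2a/(n^2\pi^2-a^2)$ is
convex in $a$, so $g\le4a/\pi^2\le(2/\pi)\sin a$. If $y\ge1/\pi$, the left side of
(\ref{goal}) is not positive. If $y<1/\pi$, we use $S\sin a\le1$, which follows from
(\ref{id1}), and obtain $Sg\le2/\pi<(2\pi-1)/(2\pi+1)<|w|$.

Suppose now that $a>\pi/2$. Then $g<2/\pi+Y-X$. With $\eta=1/\pi-y$, the left side
of (\ref{goal}) is less than
\[
L=(X+Y)(Y-X+2\eta)=(Y+\eta)^2-(X-\eta)^2 .
\]
We may assume that $Y+2\eta>0$, since otherwise $L\le0$. Then $Y+\eta>0$. Note also
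that (\ref{w}) gives $|w|>(\pi-1)/(\pi+1)>0.51$ whenever $y\le2/\pi$.

If $j\ge1/2$ or $j\le-3/2$, then $\nu_2\ge1$. If $j=-1$, then $\nu_2=1/2$ and
$E\ge0$. In both cases $Y\le(M-E)r/(2\nu_2)\le y$. Hence $y<2/\pi$ and
$L\le1/\pi^2<|w|$.

There remains $j=-1/2$ with $E\ge0$, where $Y\le xI_0K_0$. From $xI_0K_0<xI_0K_1<1$,
and from $I_0\le e^x$ and $K_0\le K_{1/2}$, we get $Y\le\min(1,\sqrt{\pi y/2})$. If
$y\le2/\pi$, we use $\sqrt{\pi y/2}-y\le\pi/8$ and find
\[
L\le(\pi/8+1/\pi)^2<0.51<|w| .
\]
If $y>2/\pi$, then $\eta<-1/\pi$ and $L\le Y(Y+2\eta)<1-2/\pi<0.37$. In this case
$Y+2\eta>0$ forces $y<1/2+1/\pi<0.82$, so $|w|>0.41$ by (\ref{w}). This completes
the proof of (\ref{goal}), and hence of (\ref{chord}).

\section{Number of bound states}

Let $(j,E)$ be admissible with $E<M$, and let $b,\theta_0,\theta_\infty,a$ refer to
this energy. Let $\theta$ be the phase of a level $E'\le E$ of index $k\ge0$. By
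(\ref{phase}), $\dot\theta\le b\dot r+\dot m_+$. We count how many of the disjoint
strips $\theta_0+l\pi<\theta<\theta_\infty+l\pi$ have been crossed by means of
\[
\Phi(s)=\sum_{l\ge0}\chi(\sigma_l),\qquad
\sigma_l=\frac{\theta-\theta_0-l\pi}{a},\qquad
\chi(\sigma)=\min(1,\max(0,\sigma)).
\]
This function is locally absolutely continuous, and $\dot\Phi=0$ almost everywhere
outside the strips. The function $b$ has period $\pi$ in $\theta$, and
$\theta_0,\theta_\infty$ solve $\theta'=b$. So inside the $l$-th strip (\ref{chord})
gives
\begin{equation}\label{cal}
a\,\dot\Phi\le\dot m_+-\bigl[(1-\sigma_l)b(r,\theta_0)
+\sigma_l\,b(r,\theta_\infty)-b(r,\theta)\bigr]\dot r\le\dot m_+ .
\end{equation}
By (\ref{index}), $\Phi(0+)=0$ and $\Phi(\infty)\ge k+1$. Integration yields
\begin{equation}\label{key}
k+1\le\Phi(\infty)\le\int\frac{d\mu_+(r)}{a_j(E,r)} .
\end{equation}
The bound on $k+1$ extends to $E=M$, because we can apply it at any energy in
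$[\max(E',0),M)$ and use the monotonicity of $a_j$. Levels of negative index are
handled by (\ref{sym}). Since different levels have different indices, we have
proved the main result.

\begin{theorem}
Let $-M\le E_1<E_2\le M$, and let $(j,E_2)$ and $(-j,-E_1)$ be admissible. For every
finite real measure $\mu$, the number of eigenvalues of $H_j$ in
$[E_1,E_2]\cap(-M,M)$ is at most
\[
\left\lfloor\int\frac{d\mu_+(r)}{a_j(E_2,r)}\right\rfloor+
\left\lfloor\int\frac{d\mu_-(r)}{a_{-j}(-E_1,r)}\right\rfloor ,
\]
where the integral against a zero measure is zero. In particular, if $\mu\ge0$ and
$(j,E)$ is admissible, the number $n_j(E)$ of gap eigenvalues not exceeding $E$
satisfies
\begin{equation}\label{main}
n_j(E)\le\int\frac{d\mu(r)}{a_j(E,r)} .
\end{equation}
For $j\ne\pm1/2$ and $\mu$ of any sign, the number of all gap eigenvalues satisfies
\begin{equation}\label{total}
n_j\le\int\frac{d\mu_+(r)}{\arctan\frac{|2j-1|}{2Mr}}
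+\int\frac{d\mu_-(r)}{\arctan\frac{|2j+1|}{2Mr}} .
\end{equation}
\end{theorem}

Since $1/a\le\cot a+2/\pi$ for $a\le\pi/2$, this contains (\ref{intro}). Shells of
very large and of very small radius show that neither coefficient on the right of
(\ref{intro}) can be lowered. In ordinary units the second term carries a factor
$1/(\hbar c)$, so (\ref{barg}) is recovered as $c\to\infty$. The inequality
(\ref{barg}) itself is violated by every shell slightly stronger than (\ref{thr}),
because $a\cot a<1$.

We next show that (\ref{main}) cannot be improved. A shell of strength $a_j(E,r_0)$
at $r_0$ has the level $E$. So no smaller weight is possible at any $r_0$, and
letting $E\to M$ gives the same conclusion at threshold.

Conversely, suppose that $\mu\ge0$, $E<M$, and both sides of (\ref{main}) equal
$N\ge1$. All indices are non-negative, so some level $E'\le E$ has index at least
$N-1$. For this level equality holds throughout (\ref{key}). Since (\ref{chord}) is
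strict, $\dot r=0$ almost everywhere inside the strips, and $\dot m=0$ almost
everywhere outside them. The first strip is therefore crossed at a single radius
$r_0$, where $\mu$ has an atom of mass at least $a_j(E,r_0)$. Between the strips
$\dot\theta\le b\dot r$, so afterwards $\theta$ cannot rise above the free phase
$\theta_\infty$. Thus $N=1$, and $\mu$ has no further mass.

The bound can also be approached for any number $N$ of levels. Let $-M<E_1<E\le M$,
with $j\ne1/2$ if $E=M$. In the latter case $\theta_0$ and $\theta_\infty$ are
defined by continuity, and they are the phases of two independent solutions whose
ratio of moduli grows like $r^{|2j-1|}$. For all small $\varepsilon>0$ we have
\[
(1+2\varepsilon)\,a_j(E,r)<a_j(E_1,r),\qquad r\ge1 .
\]
Place shells of strengths $(1+\varepsilon)a_j(E,r_l)$ at $1\le r_1<\dots<r_N$. A free
solution $\Psi_\infty+C\Psi_0$ with $C\ne0$ satisfies
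\[
|\sin(\theta-\theta_0)|=(\rho_\infty/\rho)\sin a=o(a),\qquad r\to\infty,
\]
and its phase never meets $\theta_\infty$ modulo $\pi$. We can therefore choose the
radii one after another, each so large that the following holds for the regular
solution.
\begin{itemize}
\item At energy $E$, the phase reaches $r_l$ within $\varepsilon a_j(E,r_l)$ of
$\theta_0+(l-1)\pi$, from below if $l>1$. The shell carries it into
$(\theta_\infty+(l-1)\pi,\,\theta_0+l\pi)$.
\item At energy $E_1$, the phase reaches $r_l$ in
$[\theta_0,\theta_0+\varepsilon a_j(E,r_l))$. The shell leaves it below
$\theta_\infty$.
\end{itemize}
At a fixed radius beyond $r_N$, the difference $\theta-\theta_\infty$ is continuous
in the energy. It is negative at $E_1$ and exceeds $(N-1)\pi$ at $E$. So there are
$N$ levels in $(E_1,E)$, while the integral in (\ref{main}) equals
$N(1+\varepsilon)$.

Lastly, the two excluded partial waves are true exceptions. Suppose that
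(\ref{chord}) is strictly reversed at some $r_0$ and $\sigma$. A shell of strength
$\sigma a_j(E,r_0)$ at $r_0$ brings the phase to $\theta_0+\sigma a$. At a slightly
larger radius $r_1$, the free motion has brought it to $\theta_0+\sigma'a$ with
$\sigma<\sigma'<1$. A second shell of strength $(1-\sigma')a_j(E,r_1)$ then produces
the level $E$, although the integral in (\ref{main}) is $1+\sigma-\sigma'<1$. By
continuity, it suffices to find a reversal in the limit $E\to-M$. For both values of
$j$ we then have $\theta_0=-\pi/2$ and $b(r,\theta_0)=0$.
\begin{itemize}
\item For $j=-1/2$ we have $\theta_\infty=\pi/2$, so the chord vanishes. But
$b=\cos\theta\,(r^{-1}\sin\theta-2M\cos\theta)$ is positive just below $\pi/2$.
\item For $j=-1$ we have $\tan\theta_\infty=2y$. At this point $b=2M/(1+4y^2)$ and
$\partial_\theta b=b/y$, while the chord has slope $b/a$. If $y>\pi$, then $b$ lies
above the chord just below $\theta_\infty$.
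\end{itemize}
We collect these facts.

\begin{theorem}
Let $\mu\ge0$ and let $(j,E)$ be admissible, with $(j,E)\ne(1/2,M)$.

{\rm(i)} Every weight $W$ for which $n_j(E)\le\int W\,d\mu$ holds for all $\mu$
satisfies $W(r)\ge1/a_j(E,r)$ for every $r$.

{\rm(ii)} For $E<M$ and $\mu\ne0$, equality holds in {\rm(\ref{main})} if and only
if $\mu=a_j(E,r_0)\,\delta(r-r_0)\,dr$ for some $r_0>0$.

{\rm(iii)} For every $N\ge1$, the infimum of $\int d\mu/a_j(E,r)$ over all $\mu$
with $n_j(E)\ge N$ equals $N$.

For $j=-1/2$ and $j=-1$, the inequality {\rm(\ref{main})} fails at all energies
sufficiently close to $-M$.
\end{theorem}

In the plane one case is still missing. For $j=1/2$ the strength (\ref{thr})
vanishes, since every attractive shell of small strength binds. The Schr\"odinger
equation then obeys $n\le1+2M\int r|\ln(r/R)|\,|V|\,dr$ for every $R>0$ \cite{CKMW}.
To obtain the relativistic counterpart, fix $R\ge1/M$ and let
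\[
\alpha(r)=\arccot\left(2Mr\left|\ln\frac rR\right|+\frac{2r}R\right).
\]
At $E=M$ the free phase equation reads $(\cot\theta)'=r^{-1}\cot\theta-2M$. It is
solved by $\alpha$ for $r<R$ and by $-\alpha$ for $r>R$, and $\theta=0$ is also a
free phase. Here $\cot\gamma=2y$, and $b$ is convex where
$|2\theta-\gamma|\le\pi/2$.

For $r<R$, the number $\cos(2\alpha-\gamma)$ has the sign of $y(T^2-1)+T$, where
$T=\cot\alpha$. This is positive, because $T\ge1$ for $r\ge R/2$ and $T>y$ for
$r<R/2$. So $b$ is convex on $[0,\alpha]$. For $r>R$ we have
$2\alpha+\gamma\le3\arctan\frac12<\pi/2$, so $b$ is convex on $[-\alpha,0]$.

Now build $\Phi$ from the strips $(l\pi,l\pi+\alpha)$, $l\ge0$, when $r<R$, and from
the strips $(l\pi-\alpha,l\pi)$, $l\ge1$, when $r>R$. As in (\ref{cal}),
$\alpha\dot\Phi\le\dot m_+$ in both regions. Since $\alpha(R)<\pi/2$, the function
$\Phi$ cannot increase at the change of strips. A level of index $k\ge0$ has
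$\Phi(0+)=0$ and $\Phi(\infty)\ge k$, whence $k\le\int d\mu_+/\alpha$. Negative
indices are bounded as before, and we obtain the following result.

\begin{theorem}
For every $R\ge1/M$, the number of gap eigenvalues with $j=1/2$ satisfies
\[
n_{1/2}\le1+\int\frac{d\mu_+(r)}{\arccot\bigl(2Mr|\ln(r/R)|+2r/R\bigr)}
+\int\frac{d\mu_-(r)}{\arctan\frac1{Mr}} .
\]
For $j=-1/2$ the same bound holds with $\mu_+$ and $\mu_-$ interchanged.
\end{theorem}

\section{The lowest bound state}

We now ask how deep a level can lie when $\mu\ge0$ and only
$\|\mu\|=\int|V|\,dr$ is given. All partial waves of the $d$-dimensional problem
compete. For $|E|<M$ put
\[
a_*(E)=\inf_{r>0}a_{j_0}(E,r)\le\min\bigl(\pi/2,\arccos(E/M)\bigr),
\qquad j_0=\frac{d-1}2 .
\]
We first show that $a_j(E,r)>a_*(E)$ for all $r$ when $j\ne j_0$.

For $j>0$, both $\theta_0'$ and $\theta_\infty'$ are negative. Indeed, at a zero of
$\theta'$ the free equation gives $\theta''=(j/r^2)\sin2\theta$. This is negative for
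$\theta_0$, which starts from $0$ and is negative. It is positive for
$\theta_\infty$, which exceeds its limit at infinity. In either case a non-negative
derivative is impossible.

Let $j=qj_0$ with $q>1$, and let $\vartheta(r)$ be $\theta_0(qr)$ or
$\theta_\infty(qr)$ for the partial wave $j$. With $b$ taken for $j_0$, we have
$\vartheta'=q\,b(r,\vartheta)<0$, and hence $\vartheta'<b(r,\vartheta)$. The
expansions
\begin{gather*}
\tan\theta_0\sim-\frac{(M-E)r}{2j+1}\quad(r\to0),\\
\tan\theta_\infty=\sqrt{\frac{M-E}{M+E}}
\left(1+\frac jx+\frac{j(j-1)}{2x^2}+O(x^{-3})\right)\quad(r\to\infty)
\end{gather*}
show that the first $\vartheta$ lies below the phase $\theta_0$ of $j_0$ for small
$r$, and that the second lies above the phase $\theta_\infty$ of $j_0$ for large $r$.
By comparison these inequalities hold for all $r$. Therefore
$a_j(E,qr)>a_{j_0}(E,r)$.

For $j>0$ and $E=0$ we have $0>\theta_0'+\theta_\infty'=-2\Omega\cos\omega\cos a$.
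Thus $\cos a>0$, that is, $P_{j-1/2}>P_{j+1/2}$ for all $x$. By (\ref{ring}) it
follows that
\[
a_{-j}(E,r)>a_j(E,r),\qquad a_{-j}(0,r)>\pi/2\qquad(j>0).
\]
The first inequality completes the comparison of the partial waves. If $E$ is a level
in an admissible partial wave, (\ref{main}) now gives $\|\mu\|\ge a_*(E)$. Equality
requires that $j=j_0$ and that $\mu$ be carried by the minimizers of
$a_{j_0}(E,\cdot)$. If $(j,E)$ is not admissible, we apply (\ref{main}) at energy $0$
and get $\|\mu\|>\pi/2\ge a_*(E)$.

It remains to find the best radius. Take $j=j_0$ and $t=\cot a=X-Y$. By (\ref{der}),
\[
t'=\frac{2j}rS-2Mw,\qquad S'=\frac{2j}rt-2Ew,\qquad w'=2ES-2Mt .
\]
At a critical point of $t$ we have $yw=jS$. Then (\ref{id1}) gives $S=p/\sin a$, where
$p=y/\sqrt{y^2+j^2}$ increases from $0$ to $1$ with $r$. Differentiating once more, we
find at such a point
\begin{equation}\label{second}
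t''=\frac{4\Omega^2}{\sin a}\bigl[\cos a-h(p)\bigr],\qquad
h(p)=p\left(\frac EM+\frac{1-p^2}{2j}\right).
\end{equation}
So $\cos a\le h(p)$ at a maximum of $t$, and $\cos a\ge h(p)$ at a minimum. Two global
maxima with a minimum between them would contradict the strict concavity of $h$.

If $E\le-M/(2j)$, then $h<0$ on $(0,1)$. If $E\ge M/j$, then $h<E/M$ on $(0,1)$. Since
$\cos a_*\ge\max(0,E/M)$, in both cases the supremum of $t$ is not attained, and it is
the larger of the two limits of $t$.

If $-M/(2j)<E<M/j$, the supremum exceeds both limits. Indeed, $t>0$ for small $r$,
because
\[
\frac tr\longrightarrow\frac{M+E}{2j-1}-\frac{M-E}{2j+1}>0\qquad(r\to0),
\]
the limit being $+\infty$ for $j=1/2$. For large $r$,
\[
t=\frac E\kappa+\frac{j(M-jE)}{2\kappa x^2}+O(x^{-4})>\frac E\kappa .
\]
The maximum is then attained at exactly one radius, and $\cos a_*\le\max h$. We have
proved the following theorem.

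\begin{theorem}
Let $d\ge2$ and $\mu\ge0$. If $E\in(-M,M)$ is an eigenvalue in any partial wave, then
$\|\mu\|\ge a_*(E)$, and this constant is the best possible.

{\rm(i)} If $-M/(d-1)<E<2M/(d-1)$, equality holds for exactly one potential. It is the
shell of strength $a_*(E)$ at the unique minimizer of $a_{j_0}(E,\cdot)$. Moreover
\[
\cos a_*(E)\le\frac2{d-1}\left(\frac{1+(d-1)E/M}{3}\right)^{3/2}.
\]

{\rm(ii)} If $E\le-M/(d-1)$, then $a_*(E)=\pi/2$. If $E\ge2M/(d-1)$, then
$a_*(E)=\arccos(E/M)$. In these ranges equality never holds.
\end{theorem}

For example, in three dimensions every level of an attractive potential with
$\|\mu\|\le\pi/2$ satisfies
\[
E>-\frac M2,\qquad E\ge\frac M2\left(3\cos^{2/3}\|\mu\|-1\right),
\]
and the number $-M/2$ cannot be raised.

Central symmetry can be dropped as follows. Let $D$ be the free Dirac operator in
$\mathbb R^d$, let $v(r)\ge0$ be bounded and integrable on $(0,\infty)$, and let
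$|z|\le E<M$ with $z$ real. In each partial wave, the kernel of $(D-z)^{-1}$ has norm
$\rho_0(r_<)\rho_\infty(r_>)$. This is bounded, because $\rho_0\rho_\infty=1/\sin a$
and $\rho_0/\rho_\infty$ increases. So each partial wave of
$\mathcal K=\sqrt v\,(D-z)^{-1}\sqrt v$ is a symmetric Hilbert--Schmidt operator. If
$1/\lambda$ is one of its non-zero eigenvalues, then $z$ is a level for
$d\mu=\lambda v\,dr$. Theorem 4 and (\ref{sym}) give $|\lambda|\int v\,dr\ge a_*(E)$,
and therefore
\[
\|\mathcal K\|\le\frac1{a_*(E)}\int_0^\infty v\,dr .
\]
Any matrix potential dominated by $v$ has the form $\sqrt v\,U\sqrt v$ with
$\|U\|\le1$. When $\|\mathcal K\|<1$, the Neumann series then shows that $z$ is not in
the spectrum.

\begin{corollary}
Let $0<E<M$, and let $\mathcal V$ be a measurable matrix potential on $\mathbb R^d$,
not necessarily Hermitian, with $\|\mathcal V(\mathbf x)\|\le v(|\mathbf x|)$ for a
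bounded $v$. If $\int_0^\infty v\,dr<a_*(E)$, then $D+\mathcal V$ has no spectrum in
$[-E,E]$. The constant $a_*(E)$ cannot be increased.
\end{corollary}

For the last assertion, take a narrow well near a nearly optimal radius $r_0$, with
integral slightly above $a_{j_0}(E,r_0)$. By (\ref{phase}), the phase gains this
integral across the well, up to an error of the order of the width. So
$\theta-\theta_\infty$ changes sign between the energies $-E$ and $E$, and there is a
level between them.

\section{Concluding remarks}

We have shown that the transcendental equation for a single $\delta$ shell bounds the
number of levels of every integrable central potential. Shells act on the spinor by
rotations, and the chord inequality (\ref{chord}) says that the free motion between
them never helps the phase across a strip. This gives the optimal weight at every
radius, the optimal relativistic Bargmann bound, and the lowest level for a given
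$\int|V|\,dr$.

Some limitations remain. For $j=-1/2$ and $j=-1$ we have not located the negative
energy at which (\ref{main}) ceases to hold, although the bound at $E=0$ applies to all
lower levels. The weight in Theorem 3 is not claimed to be optimal. Finally, if
$\int r\,d|\mu|<\infty$, the two integrals in (\ref{total}) tend to $2\|\mu_\pm\|/\pi$
as $|j|\to\infty$. Theorem 1 therefore bounds the total number of levels over all
partial waves when $\|\mu_\pm\|<\pi/2$, but not for larger masses. This restriction
cannot be removed within the class of measures, since a shell of strength $\pi/2$ has
infinitely many levels (see also \cite{BCF}).

\end{document}
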